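# Bounds on the depolarization of backscattered linearly polarized light at any scattering anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which depolarization lengths $\ell_p$ of linearly polarized light are compatible with a given scattering anisotropy $g$, for all $-1<g<1$. For Rayleigh–Gans media with an arbitrary structure factor we find the exact range, which is symmetric under $g\to-g$. For a general scattering matrix we derive upper and lower bounds on the polarized diffusing wave spectroscopy correlation functions of a half-space, with no diffusion approximation and no adjustable parameter. For Rayleigh–Gans media these reduce to one two-sided law, valid for every phase function and lag time. As $g\to-1$, $\ell_p$ diverges and the depolarization ratio tends to 1, contrary to earlier extrapolations.

## I. Introduction

Light reflected by a turbid medium keeps part of its linear polarization, and this residue is used in tissue imaging and in diffusing wave spectroscopy (DWS). It is usually described by a depolarization length $\ell_p$. Rayleigh scattering gives $\ell_p=\ell/\ln(10/7)$, where $\ell$ is the scattering mean free path [1], and its half-space problem is exactly solved [2,3]. Forward-peaked scattering gives $\ell_p\simeq\ell^*=\ell/(1-g)$ [4,5]. Rojas-Ochoa et al. [6] fitted a corrected diffusion model to DWS data down to $g=-0.78$ and found $\ell_p/\ell^*$ nearly linear in $g$. They extrapolated to $\ell_p\simeq3\ell$ and a depolarization ratio $d=0.49$ at $g=-1$, and left the microscopic explanation open.

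Xu and Alfano [7] later computed $\ell_p$ from the Mie amplitudes and proposed $\ell_p/\ell^*\simeq2.8-2.5g$ for Rayleigh–Gans scatterers. Other treatments use a polarization-mode approximation [8], an expansion to first order in $g$ [9], or fits to simulations [10]. To our knowledge, none of these works determines what is possible at a given $g$, or relates $\ell_p$ to the reflected polarization with an error controlled for all phase functions.

This paper addresses both questions within vector radiative transfer. Section III gives the exact range of $\ell_p$ at each $g$. Section IV bounds the polarized DWS functions under wide-angle illumination, for isotropic, forward-peaked and backward-peaked scattering alike. Section V treats a normally incident beam and shows that $d\to1$ as $g\to-1$. All results are analytical, and the decimals we derive are evaluations of closed formulas.

## II. Transport equation for backscattering

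The medium fills $z>0$, has a non-reflecting boundary, and is statistically isotropic and mirror symmetric. Lengths are in units of $\ell$. A direction $\mathbf k$ has polar cosine $\mu=k_z$ and azimuth $\varphi$. The cosine of the scattering angle is $c$, and $\langle\cdot\rangle$ is the average over the phase function $p(c)$. We put
$$g=\langle c\rangle,\qquad A=\langle1-c^2\rangle,$$
and assume $A>0$. Note that $A\le1-g^2$.

On Stokes vectors $(I,Q,U,V)$ the scattering matrix is
$$p(c)\left[\begin{pmatrix}1&b_1\\b_1&a_2\end{pmatrix}\oplus\begin{pmatrix}a_3&b_2\\-b_2&a_4\end{pmatrix}\right].\tag{1}$$
It maps physical Stokes vectors to physical ones, so $|a_2|\le1$ and $a_3^2+b_1^2\le1$. A *Rayleigh–Gans medium* has
$$p\propto(1+c^2)\,w(c),\quad a_2=1,\quad a_3=a_4=\frac{2c}{1+c^2},\quad b_1=-\frac{1-c^2}{1+c^2},\quad b_2=0.\tag{2}$$
The spectrum $w\ge0$, the product of form factor and structure factor, is arbitrary.

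The field correlation at lag time $t$ obeys the transfer equation [11]
$$\mu\,\partial_zf=-Lf,\qquad L=1-K.\tag{3}$$
Here $K$ is the scattering operator built from Eq. (1) with an extra weight $0\le F(c)\le1$. Brownian motion gives $F=\exp[-2(1-c)t/\tau_0]$, with $\tau_0$ as in Ref. [6]. Absorption multiplies $F$ by the single-scattering albedo.

We use the product $(f,h)=\int f\cdot h\,d\mathbf k/4\pi$ and the standard expansion in generalized spherical functions [12,13]. For each degree $j$ and each azimuthal harmonic there are four orthogonal modes of equal norm: intensity $I$, linear polarization $E$ and $B$, and circular polarization $V$. Only $I$ and $V$ exist for $j<2$. On these modes $L$ is the matrix $L^{(j)}=1-\langle FM^{(j)}\rangle$. The nonzero elements of $M^{(j)}$ are
$$\begin{aligned}
M_{II}&=P_j,&M_{EE}&=\tfrac12(a_2n_++a_3n_-),&M_{IE}&=M_{EI}=-b_1n_0,\\
M_{VV}&=a_4P_j,&M_{BB}&=\tfrac12(a_3n_++a_2n_-),&M_{BV}&=-M_{VB}=-b_2n_0.
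\end{aligned}\tag{4}$$
Here $P_j$ is the Legendre polynomial, and $n_\pm=d^j_{22}\pm d^j_{2,-2}$ and $n_0=d^j_{02}$ are Wigner functions. The overall sign of each off-diagonal pair is a phase convention. We need only
$$\begin{aligned}
j=2:&\quad n_+=\tfrac12(1+c^2),&&n_-=c,&&n_0=\tfrac{\sqrt6}{4}(1-c^2),\\
j=3:&\quad n_+=\tfrac12c(3c^2-1),&&n_-=2c^2-1,&&n_0=\tfrac{\sqrt{30}}{4}c(1-c^2).
\end{aligned}\tag{5}$$
We write $\tilde L_{EE}=L_{EE}-L_{IE}^2/L_{II}$ and $\tilde L_{II}=L_{II}-L_{IE}^2/L_{EE}$.

The linear polarization modes of azimuthal order two are
$$\begin{aligned}E_j&=\big(0,\ n_+(\mu)\cos2\varphi,\ -n_-(\mu)\sin2\varphi,\ 0\big),\\ B_j&=\big(0,\ n_-(\mu)\cos2\varphi,\ -n_+(\mu)\sin2\varphi,\ 0\big),\end{aligned}\tag{6}$$
with squared norm $2/(2j+1)$. Equation (5) gives their mixing by free flight, familiar from cosmology [14]:
$$\mu E_2=\tfrac23B_2+\tfrac13E_3,\qquad \mu B_2=\tfrac23E_2+\tfrac13B_3.\tag{7}$$

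Finally, $L$ commutes with the inversion $\mathbf k\to-\mathbf k$ taken at fixed electric-field coherency matrix, which reverses the signs of $U$ and $V$. The mode $E_2$ is even under inversion and $B_2$ is odd.

## III. Range of the depolarization length for linear polarization

In this section $F=1$. Take a photon with linear polarization $\mathbf e$, and let $\mathbf b=\mathbf k\times\mathbf e$. The product of its normalized Stokes vector with $E_2$ is
$$Y=\tfrac12\left(e_x^2-e_y^2+b_y^2-b_x^2\right).\tag{8}$$
An $x$-polarized photon moving along $z$ has $Y=1$. In an unbounded medium, its mean $Y$ after a path $s$ is the $EE$ element of $e^{-s\mathsf L}$, where $\mathsf L$ is the $(I,E)$ block of $L^{(2)}$.

The depolarization rate $\Gamma$ is the smaller eigenvalue of $\mathsf L$. Counting collisions instead of path length gives the convention of Refs. [1,6,7],
$$\ell_p=-\ell/\ln(1-\Gamma).\tag{9}$$
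The reduction of $\ell_p$ to a small eigenvalue problem is known [1,7]. For Rayleigh–Gans media, Eqs. (2), (4) and (5) give
$$\mathsf L=A\begin{pmatrix}\frac32&-\frac{\sqrt6}{4}r\\[2pt]-\frac{\sqrt6}{4}r&\frac12+\frac r4\end{pmatrix},\qquad r=\frac1A\left\langle\frac{(1-c^2)^2}{1+c^2}\right\rangle\in(0,1],\tag{10}$$
so that
$$\Gamma=A\,\Phi(r),\qquad\Phi(r)=1+\tfrac18\left(r-\sqrt{16-8r+25r^2}\right).$$
Rayleigh scattering has $A=3/5$, $r=2/3$ and $\Gamma=3/10$. Equation (10) involves only $c^2$, so exchanging forward and backward scattering reverses $g$ and leaves $\ell_p/\ell$ unchanged.

Let
$$\Gamma_1(\xi)=(1-\xi)\,\Phi\!\left(\frac{1-\xi}{1+\xi}\right)$$
be the rate when every collision has $c^2=\xi$. It has a unique maximum, $\Gamma_1(\xi_*)\approx0.417$, at $\xi_*\approx0.081$. **The rates of Rayleigh–Gans media with anisotropy $g$ fill exactly the interval**
$$0<\Gamma\le\Gamma_1\big(\max\{g^2,\xi_*\}\big).\tag{11}$$
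The upper end is attained by scattering on one or two cones. Every interior value is attained by a smooth spectrum.

Three simpler statements accompany Eq. (11):
$$\Gamma\le1-|g|,\tag{12}$$
$$\frac{9-\sqrt{33}}8\,A\le\Gamma\le\frac{27}{50}\,A,\tag{13}$$
$$\tfrac3{10}(1-|g|)\le\Gamma\le1-|g|\qquad\text{if $w$ is monotone}.\tag{14}$$
All their constants are optimal. For a general matrix (1), including Mie scattering, Eq. (13) holds with $27/50$ replaced by $3/2$.

*Derivation of Eq. (11).* Fix $\xi_0\in(0,1)$. Let $(v_1,v_2)$ be the lowest unit eigenvector of Eq. (10) for scattering at $c^2=\xi_0$. Its components can be taken positive. Using it as a trial vector for any other medium gives
$$\Gamma\le\langle q(c^2)\rangle,\qquad q(\xi)=\alpha(1-\xi)+\beta\,\frac{(1-\xi)^2}{1+\xi},\tag{15}$$
where
$$\alpha=\tfrac12+v_1^2\ge\tfrac12,\qquad\beta=\tfrac14v_2^2-\tfrac{\sqrt6}2v_1v_2\le\tfrac14 .$$
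In particular $q\ge\Gamma_1$, with equality at $\xi_0$, so $q'(\xi_0)=\Gamma_1'(\xi_0)$. The function $(1-\xi)^2/(1+\xi)$ is decreasing and strictly convex.

Since $\Gamma_1(1)=0$ and $\Gamma_1(0)\approx0.407<\Gamma_1(1/9)\approx0.416$, the function $\Gamma_1$ has an interior stationary point. Let $\xi_0$ be any such point. Then $q'(\xi_0)=0$ forces $\beta<0$, so $q$ is strictly concave with its maximum at $\xi_0$. Thus $\xi_0$ is the strict global maximum of $\Gamma_1$. It is therefore unique, and we call it $\xi_*$. It follows that $\Gamma_1'<0$ on $(\xi_*,1)$, and Eq. (15) gives $\Gamma\le\Gamma_1(\xi_*)$ for every medium.

If $g^2>\xi_*$, choose $\xi_0=g^2$, so that $q'(g^2)<0$. For $\beta\le0$, concavity in $\xi$ and $\langle c^2\rangle\ge g^2$ give
$$\langle q\rangle\le q(g^2)+q'(g^2)\left(\langle c^2\rangle-g^2\right)\le q(g^2).$$
For $\beta>0$ we have, on $|c|\le1$,
$$\frac{d^2}{dc^2}\,q(c^2)=-2\alpha+\beta\left[2+\frac{8(3c^2-1)}{(1+c^2)^3}\right]\le-2\alpha+4\beta\le0,$$
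and Jensen's inequality in $c$ again gives $\langle q\rangle\le q(g^2)$. In both cases $\Gamma\le\Gamma_1(g^2)$.

Equality in Eq. (11) holds for the cone $c=g$ when $g^2\ge\xi_*$. Otherwise it holds for the two cones $c=\pm\sqrt{\xi_*}$, weighted to have mean $g$. Mixing either with the distribution on $c=\pm1$ that has mean $g$ multiplies $\mathsf L$ by any factor in $(0,1]$.

The smooth phase functions with mean $g$ form a convex set that is weakly dense among all distributions with mean $g$. Since $\Gamma$ is continuous, they attain every interior value.

*Derivation of Eq. (12).* We have $\Gamma\le L^{(2)}_{EE}$ and the identity
$$1-M^{(2)}_{EE}=1-|c|-\frac{(1-|c|)^4}{4(1+c^2)} .$$
Averaging gives Eq. (12). For a narrow forward or backward cap, $A/(1-|g|)\to2$ and $r\to0$, so the bound is approached.

*Derivation of Eq. (13).* The function $\Phi$ is concave, being the lowest eigenvalue of a matrix affine in $r$. It satisfies
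$$\Phi(0)=\Phi(\tfrac23)=\tfrac12,\qquad\Phi(1)=\tfrac{9-\sqrt{33}}8,\qquad\Phi'(\tfrac8{25})=0,\qquad\Phi(\tfrac8{25})=\tfrac{27}{50}.$$
Single cones realize every $r\in(0,1]$. This proves Eq. (13) and its optimality.

For a general matrix (1), $\Gamma\le L^{(2)}_{II}=3A/2$. For the lower bound, take a unit vector $v$ in the $(I,E)$ block and set $u=1-c^2$, $x=\frac{\sqrt6}2|v_1v_2|$ and $y=v_2^2/2$. The constraints on Eq. (1) and the Cauchy–Schwarz inequality give
$$v^T(1-M^{(2)})v\ge u\left(\tfrac32v_1^2+\tfrac14v_2^2\right)+y-\sqrt{x^2u^2+y^2(1-u)} .$$
With $m=\min\{y-x,\,y/2\}$, the square root is at most $y-um$, because
$$(y-um)^2-x^2u^2-y^2(1-u)=u(1-u)\,y(y-2m)+u^2\left[(y-m)^2-x^2\right]\ge0 .$$
The form is therefore at least $u(\frac32v_1^2+\frac14v_2^2+m)$. If $m=y/2$, the bracket is at least $1/2$. If $m=y-x$, it is the quadratic form of $\mathsf L/A$ at $r=1$, evaluated on $(|v_1|,|v_2|)$. In both cases it is at least $\Phi(1)$, and averaging completes the proof.

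*Derivation of Eq. (14).* By the symmetry $c\to-c$ we may take $w$ nondecreasing, so that $g\ge0$. Concavity and $\Phi(1)>2/5$ give
$$\Phi(r)\ge\min\{1/2,\ (7-3r)/10\}.$$
It thus suffices to show that $5A-3(1-g)$ and $(7-3r)A-3(1-g)$ are nonnegative. Up to a positive normalization, these are the integrals of $w$ against
$$(1-c)(1+c^2)(2+5c)\qquad\text{and}\qquad(1-c)(1+4c+7c^2+10c^3).$$
Each polynomial has zero integral on $[-1,1]$. Each changes sign once inside, from negative to positive, because its last factor is increasing. Both integrals are therefore nonnegative for nondecreasing $w$. A constant spectrum plus a narrow forward or backward cap approaches the constant $3/10$ at any $g$.

These results explain the trend found in Ref. [6]. The anisotropy alone does not fix $\ell_p$, but $A$ fixes $\Gamma$ to within 15%. For monotone spectra with $g\ge0$, the decay length $\ell/\Gamma$ lies between $\ell^*$ and $10\ell^*/3$.

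They also limit the linear laws. Equation (12) gives $\ell_p\ge\ell/\ln(1/|g|)$, which diverges as $g\to-1$. No Rayleigh–Gans medium lies on the line $\ell_p/\ell^*=2.8-2.5g$ for $g\ge0.8$ or $g\le-0.7$. At $g=-0.78$, Eq. (11) requires $\ell_p\ge7.5\,\ell^*$, whereas Ref. [6] fitted $5.4\,\ell^*$. Either that fit parameter is not the bulk decay length, or the sample departs from the Rayleigh–Gans transport model.

## IV. Polarization-resolved DWS autocorrelation function

For an incident pattern $\phi(\mathbf k)$ with $\mu>0$, let $R\phi$ be the reflected pattern, mapped back to $\mu>0$ by inversion. Define the flux product and the returned fraction of the pattern by
$$[f,h]=2\int_{\mu>0}\mu\,f\cdot h\,\frac{d\mathbf k}{4\pi},\qquad D_\phi(t)=\frac{[\phi,R\phi]}{[\phi,\phi]} .$$

We light the sample from all directions with the Stokes vector $\mathbf 1+\phi$, where $\mathbf 1=(1,0,0,0)$ and $\phi$ is a linear polarization pattern of azimuthal order two. All reflected light is collected through the analyzers $\mathbf 1\pm\phi$, which differ by a quarter turn about the normal. Azimuthal orders do not mix, so without absorption
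$$g_{1\parallel,\perp}(t)=\frac{D_{\mathbf 1}(t)\pm\eta D_\phi(t)}{1\pm\eta D_\phi(0)},\qquad d=\frac{I_\parallel-I_\perp}{I_\parallel+I_\perp}=\eta D_\phi(0).\tag{16}$$
Here $\eta=2[\phi,\phi]$ is the depolarization ratio of the incident light itself. We consider two patterns:

- An ideal polarizer has $\phi=(0,\cos2\varphi,-\sin2\varphi,0)$ and $\eta=1$.
- The quadrupolar pattern $\phi=E_2$ has $\eta=13/24$. It is fully polarized along the normal and partly polarized at oblique angles.

**For any scattering matrix (1) and any lag time,**
$$\frac{2C_E}{1+Z_E}-1\le D_\phi\le1-\frac{2C_B}{1+Z_B},\qquad\frac{1-Z_0}{1+Z_0}\le D_{\mathbf 1}\le1-\frac{16}{9(1+Z_1)} .\tag{17}$$
The ideal polarizer has $C_E=C_B=289/312$. The quadrupolar pattern has $C_E=1$ and $C_B=(64/65)^2$. The other quantities are single-scattering averages:
$$\begin{aligned}
Z_E^2&=\left(\frac{96}{65}\right)^2L^{(2)}_{EE}\left[\frac{4}{9L^{(2)}_{BB}}+\frac{5}{63\tilde L^{(3)}_{EE}}\right],\\
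Z_B^2&=\left(\frac{96}{65}\right)^2\left[L^{(2)}_{BB}+\frac{\big(L^{(2)}_{BV}\big)^2}{L^{(2)}_{VV}}\right]\left[\frac{4}{9\tilde L^{(2)}_{EE}}+\frac{5}{63L^{(3)}_{BB}}\right],\\
Z_0^2&=\frac{4L^{(0)}_{II}}{3L^{(1)}_{II}},\qquad Z_1^2=\frac{16}{27}L^{(1)}_{II}\left[\frac1{L^{(0)}_{II}}+\frac{4}{5\tilde L^{(2)}_{II}}\right].
\end{aligned}\tag{18}$$

**For every Rayleigh–Gans medium, $D=D_{E_2}$ obeys**
$$0.88\,\sigma\le\frac{1-D}{1+D}\le1.5\,\sigma,\qquad\sigma^2=\frac{1-\frac12\langle F(1+c^2)\rangle}{1-\langle Fc\rangle}.\tag{19}$$
At $t=0$ without absorption, $\sigma^2=A/[2(1-g)]$, and Eq. (13) turns this into
$$0.84\sqrt{\frac{\Gamma}{1-g}}\le\frac{1-D}{1+D}\le1.67\sqrt{\frac{\Gamma}{1-g}} .\tag{20}$$
This is a controlled counterpart of the diffusion formulas that relate the residual polarization to $\sqrt{\ell^*/\ell_p}$ [6,15].

*Derivation of Eq. (17).* We split the solution into even and odd parts, as in the complementary variational principles of neutron transport [16,17]. We argue directly because $L$ is not symmetric when $b_2\ne0$.

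First multiply $F$ by an albedo $\varpi<1$. As a map on coherency matrices, $K$ is positive. It multiplies the identity, and the total intensity, by at most $\varpi$. Kadison's inequality [18] gives $(Kf)^2\le\varpi K(f^2)$. Taking the trace and integrating gives $\|K\|\le\varpi$.

The series in scattering orders therefore converges to a solution for which $f$ and $\mu\partial_zf$ are square integrable in $z$ and $\mathbf k$. This justifies the integrations below. Also $L_s=(L+L^T)/2$ is positive definite, and we put
$$\|h\|_s^2=(h,L_sh),\qquad\|h\|_*^2=(h,L_s^{-1}h).$$

The even and odd parts $f_\pm$ of $f$ satisfy $\mu\partial_zf_\mp=-Lf_\pm$. Their surface values $\phi_\pm$ satisfy $\phi=\phi_++\phi_-$ and $R\phi=\phi_+-\phi_-$. Hence
$$[\phi,\phi_\pm]=\tfrac12(1\pm D_\phi)[\phi,\phi].$$
Integrating $\partial_z(f_+,\mu f_-)$ gives
$$[\phi_+,\phi_-]=\int_0^\infty\left(\|f_+\|_s^2+\|f_-\|_s^2\right)dz.\tag{21}$$

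For an even test pattern $\chi$, let $a(z)=(\mu\chi,f_-)$. Then $a(0)=[\chi,\phi_-]$ and
$$|a|\le\|\mu\chi\|_*\|f_-\|_s,\qquad|a'|=|(L^T\chi,f_+)|\le\|L^T\chi\|_*\|f_+\|_s .$$
From $a(0)^2=-2\int_0^\infty aa'\,dz$ and Eq. (21),
$$[\chi,\phi_-]^2\le Z(\chi)\,[\chi,\chi]\,[\phi_+,\phi_-],\qquad Z(\chi)=\frac{\|L^T\chi\|_*\,\|\mu\chi\|_*}{[\chi,\chi]} .$$
Two uses of the Cauchy–Schwarz inequality now give
$$[\chi,\phi]^2\le[\chi,\chi]\left(\sqrt{[\phi_+,\phi_+]}+\sqrt{Z\,[\phi_+,\phi_-]}\right)^2\le[\chi,\chi]\,(1+Z)\,[\phi,\phi_+].$$
For odd $\chi$ the two parts exchange roles. Therefore
$$\frac{1\pm D_\phi}{2}\ge\frac{C(\chi)}{1+Z(\chi)},\qquad C(\chi)=\frac{[\chi,\phi]^2}{[\chi,\chi][\phi,\phi]},\tag{22}$$
with the upper sign for even $\chi$ and the lower sign for odd $\chi$.

For $D_\phi$ choose $\chi=E_2$ and $\chi=B_2$. Direct integration gives
$$[E_2,E_2]=[B_2,B_2]=\tfrac{13}{48},\qquad[E_2,B_2]=\tfrac4{15}.$$
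Both modes have flux product $17/48$ with the ideal polarizer pattern. These values give $C_E$ and $C_B$. Since $L_s$ is diagonal on the $(B,V)$ blocks, Eq. (7) gives $Z_E=Z(E_2)$ and $Z_B=Z(B_2)$ as in Eq. (18).

For $D_{\mathbf 1}$ choose $\chi=\mathbf 1$ and $\chi=\mu\mathbf 1$, which have $C=1$ and $C=8/9$. With $\mu^2=\frac13+\frac23P_2(\mu)$ they give $Z_0$ and $Z_1$.

Finally let $\varpi\to1$. By positivity, the series for $[\phi,R\phi]$ is dominated by a multiple of the series for the reflected flux, which converges. Equation (17) thus holds in the limit, where a vanishing denominator in Eq. (18) is understood as a limit.

*Derivation of Eq. (19).* Write $\sigma^2=N_2/N_1$ for the fraction in Eq. (19), and again let $u=1-c^2$. Then
$$N_1=\langle1-F\rangle+\langle F(1-c)\rangle,\qquad N_2=\langle1-F\rangle+\tfrac12\langle Fu\rangle,$$
$$L^{(j)}=\langle1-F\rangle+\langle F(1-M^{(j)})\rangle .$$
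Inequalities at fixed $c$ can therefore be averaged. Equations (2), (4) and (5) give
$$1-M^{(2)}_{BB}=1-c,\qquad1-M^{(2)}_{EE}\le\tfrac34u,\qquad1-M^{(3)}_{BB}=\frac{u\,(3+5c^2)}{2(1+c^2)}\ge\frac u2 .$$
Hence $L^{(2)}_{BB}=N_1$, $L^{(2)}_{EE}\le\frac32N_2$ and $L^{(3)}_{BB}\ge N_2$.

Let $\Pi=\mathrm{diag}(0,1)$ on an $(I,E)$ block. By Eq. (10) for a single cone, $1-M^{(2)}-\frac u2\Pi$ has nonnegative diagonal and determinant $\frac38u^2r(1-r)\ge0$. The averaged block therefore dominates $N_2\Pi$, which means $\tilde L^{(2)}_{EE}\ge N_2$.

For $j=3$, the matrix $(1-M^{(3)})/(1-c)-\Pi/3$ is
$$\mathsf N=\begin{pmatrix}\dfrac{5c^2+5c+2}{2}&-\dfrac{\sqrt{30}\,c(1-c)(1+c)^2}{4(1+c^2)}\\[10pt]-\dfrac{\sqrt{30}\,c(1-c)(1+c)^2}{4(1+c^2)}&\dfrac{9c^4+9c^3+35c^2+27c+8}{12(1+c^2)}\end{pmatrix}.$$
Its first entry is positive. With $y=2c+1$,
$$\begin{aligned}384(1+c^2)^2\det\mathsf N&=32\,(164c^6+299c^5+264c^4+166c^3+108c^2+47c+8)\\&=y^4(82y^2-193y+120)+y^2(143y^2-98y+80)+(200y^2-93y+15).\end{aligned}$$
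All three quadratics have negative discriminant, so $\mathsf N$ is positive definite. Averaging gives $\tilde L^{(3)}_{EE}\ge N_1/3$.

Substitution in Eq. (18), with $b_2=0$, yields
$$Z_E\le\frac{96}{65}\sqrt{\frac{43}{42}}\;\sigma<1.5\,\sigma,\qquad Z_B\le\frac{96}{65}\sqrt{\frac{11}{21}}\;\frac1\sigma<\frac{1.07}\sigma .$$
For $\phi=E_2$, Eq. (17) is equivalent to
$$\frac{C_B}{1-C_B+Z_B}\le\frac{1-D}{1+D}\le Z_E .$$
Since $(1+c^2)/2\ge c$, we have $\sigma\le1$. The left side is then at least $C_B\sigma/(2.07-C_B)>0.88\,\sigma$. This proves Eq. (19).

For a specified medium, Eq. (17) is tighter than Eq. (19). At $t=0$ it gives $0.19\le D\le0.30$ for Rayleigh scattering. For a narrow forward cap, $Z_E$ and $Z_B$ both tend to $\frac{96}{65}\sqrt{13/28}$, so $|D|\le0.034$ in that limit.

At short times the two bounds on $D_{\mathbf 1}$ agree to first order. They give $1-\frac43\sqrt{6t/\tau_0}$, the known expansion of the spherical albedo [19]. For monotone backward spectra, Eqs. (14) and (20) show that $1-D$ has exactly the order $\sqrt{1+g}$ as $g\to-1$.

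At $t=0$ without absorption, $3\sigma^2=(1-\langle P_2\rangle)/(1-g)$. This is the similarity parameter of scalar reflectance near a source [20]. Equation (19) shows that it also governs the reflected polarization.

## V. Depolarization ratio for a normally incident beam

Now let an $x$-polarized beam of unit flux enter along $z$, with $F=1$. The detector accepts a cone of half-angle $\vartheta\in(0,\pi/2]$ about the backward direction. Let $I_\parallel$ and $I_\perp$ be the collected fluxes weighted by $|e_x|^2$ and $|e_y|^2$. In this section all matrix elements refer to $j=2$.

**For any scattering matrix (1),**
$$I_\perp\le4\sqrt{\frac{\tilde L_{EE}}{1-g}},\qquad I_\parallel+I_\perp\ge1-\frac{4}{\sin^2\vartheta}\sqrt{\frac A{1-g}} .\tag{23}$$
For Rayleigh–Gans media $\tilde L_{EE}=A[\frac12+\frac14r(1-r)]\le9A/16$. With $A\le1-g^2$ this gives
$$1-d\le\frac{6\sqrt{1+g}}{1-4\sqrt{1+g}/\sin^2\vartheta}\tag{24}$$
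whenever the denominator is positive. Hence $d\to1$ as $g\to-1$, for every fixed aperture.

The limit is the same for Mie spheres of fixed size and index with nonzero backscattering amplitude, whatever structure factor multiplies $p$. For such spheres $a_2=1$, and $a_3$ is smooth near $c=-1$ with $a_3(-1)=-1$. The bounded function $1-M_{EE}$ thus vanishes at $c=-1$ and is at most $\kappa(1+c)$, where $\kappa$ depends only on the particle. It follows that $\Gamma\le\tilde L_{EE}\le L_{EE}\le\kappa(1+g)$. So $\ell_p/\ell$ diverges, and Eq. (23) gives $d\to1$.

*Derivation of Eq. (23).* Follow one photon, with its direction and normalized Stokes vector, until it leaves the slab $0<z<H$ after a path $s_H$. Let $h$ be an observable linear in the Stokes vector. By Dynkin's formula, its mean change is the mean integral of $(\mu\partial_z-L^T)h$ along the path. We use four observables:

| $h$ | $(\mu\partial_z-L^T)h$ |
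|---|---|
| $z+\ell^*\mu$ | $0$ |
| $z^2+2\ell^*z\mu$ | $2\ell^*\mu^2$ |
| $h_0=P_2(\mu)+\beta_0(1-\mu^2)Q$ | $-\tilde L_{II}P_2(\mu)$ |
| $h_2=Y+\beta_2(1-\mu^2)\cos2\varphi$ | $-\tilde L_{EE}Y$ |

The first two extend the classical flux and $K$-integrals [2]. In the last two, $\beta_0$ and $\beta_2$ cancel the coupling between $I$ and $E$. Up to sign, the equal-norm partner of $P_2(\mu)$ is $\frac{\sqrt6}4(1-\mu^2)Q$, and that of $Y$ is $\frac{\sqrt6}2(1-\mu^2)\cos2\varphi$.

Equation (4) gives $L_{II}=3A/2$, $L_{EE}\ge A/2$ and $|L_{IE}|\le\sqrt6A/4$. Therefore
$$|\beta_0|=\frac{\sqrt6\,|L_{IE}|}{4L_{EE}}\le\frac34,\qquad|\beta_2|=\frac{\sqrt6\,|L_{IE}|}{2L_{II}}\le\frac12,\qquad\frac{3A}4\le\tilde L_{II}\le\frac{3A}2 .$$

By Eq. (8), $1-Y=e_y^2+b_x^2+\frac12(1-\mu^2)$. This extends to any polarization state, since the real part of a coherency matrix is a mixture of linear polarizations. Together with Eq. (6) it gives
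$$1-h_0\ge\tfrac34(1-\mu^2),\qquad1-h_2\ge|e_y|^2,\qquad Y\le\tfrac12(1+\mu^2).\tag{25}$$
Initially $h_0=h_2=1$.

We first apply Dynkin's formula with $s_H$ cut off at a finite value, and write $\mathbb E$ for the mean. The second observable is bounded in the slab, so $J=\mathbb E\int\mu^2ds$ is bounded uniformly in the cutoff. The third gives $\mathbb E\int P_2\,ds\ge0$, that is, $\mathbb E\,s_H\le3J$. The cutoff can therefore be removed.

Let $T$ be the probability of leaving at $z=H$, and let $\bar\mu\in(0,1]$ be the mean cosine of those photons. The first two observables give
$$T(H+\ell^*\bar\mu)-(1-T)\ell^*\le\ell^*,\qquad2\ell^*J=TH(H+2\ell^*\bar\mu).$$
Hence
$$T\le\frac{2\ell^*}{H+\ell^*(1+\bar\mu)}\le\frac{2\ell^*}H,\qquad J\le H,\qquad\mathbb E\,s_H\le3H.\tag{26}$$
Letting $H\to\infty$ shows that a photon leaves the half-space with probability one.

A photon that reaches $z=H$ contributes at most 1 to $I_\perp$. Equations (25) and (26) then give
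$$I_\perp\le\mathbb E\,[1-h_2(s_H)]+T=\tilde L_{EE}\,\mathbb E\!\int_0^{s_H}\!Y\,ds+T\le2\tilde L_{EE}H+\frac{2\ell^*}H .$$
Minimizing over $H$ proves the first inequality in Eq. (23).

Let $\Sigma$ be the mean of $1-\mu^2$ over all reflected photons. Using $h_0$ and $P_2(\mu)\le\mu^2$ in the same way gives
$$\Sigma\le\tfrac43\tilde L_{II}J+T\le2AH+\frac{2\ell^*}H,$$
so $\Sigma\le4\sqrt{A\ell^*}$. From the sum $I_\parallel+I_\perp$, a photon inside the cone loses the weight $|e_z|^2\le1-\mu^2$, and a photon outside loses the weight 1. Both losses are at most $(1-\mu^2)/\sin^2\vartheta$. This proves the second inequality.

Equation (24) is informative only close to $g=-1$. It does not conflict with the measurements of Ref. [6], but it excludes their extrapolation to $d=0.49$. Physically, an exact reversal of direction preserves linear polarization. When nearly every collision is close to a reversal, most photons leave the sample before their polarization has changed.

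## VI. Conclusion

We have determined the exact range of the linear depolarization length at every anisotropy for Rayleigh–Gans media, Eq. (11). The rate is set mainly by the mean squared sine of the scattering angle, so $\ell_p/\ell$ diverges at both $g=1$ and $g=-1$. For a half-space, Eq. (17) bounds the polarized DWS functions for any scattering matrix of the form (1). Equation (19) condenses this into one law for all Rayleigh–Gans media.

The results hold within radiative transfer with a non-reflecting boundary, and they exclude coherent backscattering. The Rayleigh–Gans bulk constants are optimal, while we make no such claim for the half-space constants. The half-space bounds are two-sided for wide-angle illumination, and for a collimated beam we have proved only a lower bound on $d$. Within this scope, a measurement of $D$ fixes $(1-\langle P_2\rangle)/(1-g)$ for a Rayleigh–Gans medium within a factor of three, with no model of the structure factor.
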